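\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\cen}{\mathfrak{c}}
\newcommand{\bary}{\mathfrak{b}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sd}{sd}

\begin{document}

\title{Optimal Large Set Thresholds for Oertel's Conjecture on the Mixed-Integer Volume}
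\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oertel conjectured that every mixed-integer convex set $S=C\cap(\Z^n\times\R^d)$ has a point of halfspace depth at least $2^{-n}(d/(d+1))^d$. The conjecture was recently disproved, but it is known to hold when the projection of $C$ onto $\R^n$ is large. We determine, up to universal constants, how large the projection has to be. If it contains a Euclidean ball of radius $k$, we find a point of depth at least
\[
\frac1e-\frac{6(n+d)}{k}.
\]
The error term was $O(dn^{3/4}/\sqrt k)$ in the work of Cristi and Salas, and $O(\sqrt n\,(n+d)/k)$ in that of Cheng and Basu. We also show that the worst-case depth is $\exp(-\Theta(1+(n+d)^2/k^2))$ for all radii down to order $(n+d)/\sqrt n$, where the conjecture starts to fail. For the lattice width, we prove that the threshold is $\Theta(n+d)$ for Oertel's conjecture and $\Theta(n(n+d))$ for constant depth.
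\end{abstract}

\section{Introduction}

Gr\"unbaum's inequality \cite{Gr} says that a halfspace containing the centroid of a convex body in $\R^d$ contains at least a fraction $(d/(d+1))^d\ge 1/e$ of its volume. It is the reason why a cutting-plane method that queries centroids makes constant progress at every step.

With $n$ additional integer variables, the feasible region becomes $S=C\cap(\Z^n\times\R^d)$ for a convex body $C\subset\R^{n+d}$. Its size is the Hausdorff measure $\Hd_d(S)$, that is, the total volume of its slices, which we assume to be positive. The progress that one query can guarantee is then
\[
\F(S)=\max_{\mathbf y\in S}\ \inf\left\{\frac{\Hd_d(S\cap H)}{\Hd_d(S)}\ :\ H\text{ a closed halfspace},\ \mathbf y\in H\right\}.
\]
This quantity was introduced by Oertel \cite{Oe} and is called the \emph{Oertel radius} in \cite{CS}. Lower bounds on it give upper bounds on the information complexity of mixed-integer convex optimization \cite{BO,BJKM}.

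\paragraph{Oertel's conjecture and its failure:}
The product of $[0,1]^n$ with a $d$-simplex has Oertel radius $2^{-n}(d/(d+1))^d$. Oertel \cite[Conjecture 4.1.20]{Oe} conjectured that no set does worse:
\begin{equation}\label{eq:oertel}
\F(S)\ \ge\ \frac1{2^n}\left(\frac d{d+1}\right)^d .
\end{equation}
He proved the bound $2^{-n}/(d+1)$. Cheng and Kerger have now shown that even the version of \eqref{eq:oertel} with the constant $1/e$ is false.

\begin{theorem}[{\cite[Theorem 2]{CK}}]\label{thm:CK}
For all $n\ge13$ and $d\ge10^6$ there is a full-dimensional polytope $C\subset\R^{n+d}$ with $\F(S)<2^{-n}/e$.
\end{theorem}

Some hypothesis on $C$ is therefore needed for \eqref{eq:oertel}.

\paragraph{Earlier results for large sets:}
The hypothesis studied most is that the projection of $C$ onto $\R^n$ is large. Let $k=k(C)$ be the radius of the largest Euclidean ball in this projection, and let
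\[
\omega=\omega(C)=\min_{u\in\Z^n\setminus\{0\}}\Big(\max_{(z,x)\in C}u^\top z-\min_{(z,x)\in C}u^\top z\Big)
\]
be its lattice width. We write $N=n+d$ throughout. Basu and Oertel \cite{BO} proved \eqref{eq:oertel} when $\omega$ exceeds a threshold of order $N^{5/2}n^{n+2}$. Cristi and Salas made the threshold polynomial.

\begin{theorem}[{\cite[Section 4]{CS}}]\label{thm:CS}
We have $\F(S)\ge 1/e-32\,dn^{3/4}/\sqrt k$. Moreover, there is a universal constant $\alpha$ such that \eqref{eq:oertel} holds if $k\ge\alpha d^2n^{3/2}$ or if $\omega\ge\alpha d^2n^5$.
\end{theorem}

Cheng and Basu \cite{CB} then proved that $\F(S)\ge 1/e-3N/(2r)$ when the projection contains a translate of $[-r,r]^n$, and that $r=\Omega(N)$ is necessary for a dimension-free bound. For Euclidean balls, their theorem gives the threshold $O(\sqrt n\,N)$. Combined with the reduction in \cite[Section 4.3]{CS} and the linear flatness theorem of Wang and Xue \cite{WX}, it gives the threshold $O(n^3N)$ for the lattice width.

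\paragraph{Our contributions:}
We find the optimal order of the thresholds in Theorem~\ref{thm:CS}. Below, $\alpha$ is a universal constant.
\begin{itemize}
\item In terms of the Euclidean radius (Theorem~\ref{thm:ball}), we prove that
\[
\F(S)\ge\frac1e-\frac{6N}k,\qquad\text{and}\qquad \F(S)\ge\min\Big\{\frac14,\ e^{-\alpha N^2/k^2}\Big\}\quad\text{if }k\ge\alpha\sqrt N .
\]
Thus, up to a constant, the conclusion of \cite{CB} needs only the ball inscribed in their cube.
\item In terms of the lattice width (Theorem~\ref{thm:width}), we prove that
\[
\F(S)\ge\frac1e-\frac{10\,nN}\omega,\qquad\text{and}\qquad \F(S)\ge\min\Big\{\frac14,\ e^{-\alpha nN/\omega}\Big\}\quad\text{if }\omega\ge120n .
\]
\item We construct matching examples (Theorem~\ref{thm:examples}). They show that the exponent $N^2/k^2$ has the right order for every $k\ge\alpha N/\sqrt n$, and that the thresholds are as follows for all $n\ge13$ and $d\ge10^6$.
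\end{itemize}
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
 & sufficient by & threshold for & threshold for\\[-4pt]
 & earlier work & $\F(S)\ge1/4$ & inequality \eqref{eq:oertel}\\ \hline
radius $k$ & $O(\sqrt n\,N)$ & $\Theta(N)$ & $\Theta(N/\sqrt n)$\\
lattice width $\omega$ & $O(n^3N)$ & $\Theta(nN)$ & $\Theta(N)$
\end{tabular}
\end{center}
One gap remains. Between the two thresholds for the lattice width, our upper and lower bounds on the exponent differ by a factor of at most $O(\log(2\omega/N))$.

Section~\ref{sec:prelim} fixes notation and gives two criteria for a point to be deep. Section~\ref{sec:width} treats the lattice width, where the argument is shorter thanks to \cite{WX}. Section~\ref{sec:ball} treats Euclidean balls and does not depend on \cite{WX}. Section~\ref{sec:examples} contains the examples. Each of the last three sections opens with a plan and proves its lemmas before its theorem.

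\section{Preliminaries}\label{sec:prelim}

We take $n,d\ge1$, write points of $\R^N$ as $\mathbf x=(z,x)\in\R^n\times\R^d$, and set $\pi(z,x)=z$ and $\M=\Z^n\times\R^d$. Halfspaces are closed. We write $\|\cdot\|$ for the Euclidean norm, $B(z,r)$ for a closed Euclidean ball, $\one$ for the all-ones vector, and $t_+=\max\{t,0\}$. Lebesgue measure is denoted by $|\cdot|$. For a compact set $A\subset\R^N$, put
\[
f_A(z)=\Hd_d\big(A\cap(\{z\}\times\R^d)\big),\qquad \nu(A)=\Hd_d(A\cap\M)=\sum_{z\in\Z^n}f_A(z),
\]
so that $|A|=\int f_A$. For a convex body $K$, we denote by $\cen(K)$ its centroid and by $\bary(K)$ the barycenter of the restriction of $\nu$ to $K$. We write $K'\succeq K$ if $K'$ contains a translate of $K$. Note that $K'\succeq\lambda K$ implies $k(K')\ge\lambda k(K)$ and $\omega(K')\ge\lambda\omega(K)$.

\subsection{Some facts about convex bodies and lattice points}

Besides Gr\"unbaum's inequality, we use the following facts. Here $K\subset\R^N$ is a convex body.
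\begin{enumerate}[(F1)]
\item If an affine function $\ell$ has range $[a,b]$ on $K$ and $a\le s<b$, then $K\cap\{\ell\ge s\}\succeq\frac{b-s}{b-a}K$. To see this, contract $K$ towards a maximizer of $\ell$.
\item If $A$ is compact and convex and $v>0$, then $\{f_A\ge v\}$ is compact and convex. This follows from the Brunn--Minkowski inequality and the upper semicontinuity of $f_A$.
\item Suppose that an affine function $\ell$ has mean $0$ and variance $1$ under the uniform distribution on $K$. Then its density is at most $1$ \cite[Lemma 5.5]{LV}, and $|\ell|\le N+1$ on $K$ \cite[Theorem 4.1]{KLS}.
\item A convex body $P\subset\R^n$ contains at least $|P|-\frac12\Hd_{n-1}(\partial P)$ integer points \cite{BHW}.
\item A compact convex set in $\R^n$ of lattice width at least $2n$ contains an integer point. Indeed, by \cite[Theorem 1.1]{WX}, a convex body without interior integer points has lattice width at most $2n/(n+1)^{1/n}$. Apply this to arbitrarily small neighborhoods of the set.
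\end{enumerate}

\subsection{Depth and the Oertel radius}

The \emph{depth} of $\mathbf y\in\R^N$ in $C$ is the infimum of $\nu(C\cap H)/\nu(C)$ over all halfspaces $H\ni\mathbf y$. For $\delta>0$, the points of depth at least $\delta$ form a compact convex subset of $C$. This is because their complement is the union of the halfspaces of relative mass less than $\delta$, and each such halfspace lies in the interior of another one. Hence $\F(S)$ is the largest depth of a point of $\M$. We also denote it by $\F(C)$.

Our first criterion applies when $\nu$ is close to the volume. The idea of estimating only the larger side of a cut is due to Cristi and Salas \cite{CS}.

\begin{lemma}\label{lem:cut}
Let $0\le\eta<1$, and suppose that $(1-\eta)|K|\le\nu(K)\le(1+\eta)|K|$ for every convex body $K\succeq\frac12C$. Then every halfspace $H$ satisfies
\[
\frac{\nu(C\cap H)}{\nu(C)}\ge\frac{|C\cap H|}{|C|}-2\eta .
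\]
\end{lemma}

\begin{proof}
Let $a=|C\cap H|/|C|$. We may assume $a>\eta$. Let $H'$ be the opposite closed halfspace. By (F1), $C\cap H\succeq\frac12C$ or $C\cap H'\succeq\frac12C$. In the first case the left-hand side is at least $a\frac{1-\eta}{1+\eta}\ge a-2\eta$. In the second it is at least $1-(1-a)\frac{1+\eta}{1-\eta}=a-2\eta\frac{1-a}{1-\eta}\ge a-2\eta$.
\end{proof}

The second criterion allows $\nu$ and the volume to differ by a large factor.

\begin{definition}
Let $p\ge0$. A convex body $K\subset\R^N$ is \emph{$p$-regular} if
\begin{enumerate}[(R1)]
\item $\nu(K')\ge e^{-p}|K'|$ for every convex body $K'\succeq\frac14K$, and
\item there is a random variable $\varepsilon\ge0$ with $\E e^{5N\varepsilon}\le e^p$ such that $\nu(A)\le\E|A+\varepsilon K|$ for every compact convex set $A$.
\end{enumerate}
\end{definition}

If $K'\succeq\frac14K$, then $|K'+\varepsilon K|\le(1+4\varepsilon)^N|K'|$. So for a $p$-regular body $K$,
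\begin{equation}\label{eq:twosided}
e^{-p}|K'|\le\nu(K')\le e^{p}|K'|\qquad\text{for every convex body }K'\succeq\tfrac14K .
\end{equation}

\begin{lemma}\label{lem:bary}
If $K$ is $p$-regular, then $\bary(K)$ has depth at least $2^{-13}e^{-14p}$ in $K$.
\end{lemma}

\begin{proof}
Let $\ell$ be an affine function normalized as in (F3). Let $Y$ be its value at a uniform point of $K$, chosen independently of $\varepsilon$. Let $X$ be its value at a point of $K$ drawn proportionally to $\nu$. Put $m=\E X=\ell(\bary(K))$. We have to bound $\Pb(X\ge m)$ from below.

We first bound the variance of $X$. For $A=K\cap\{\ell\ge s\}$, (F3) gives
\[
\tfrac1{1+\varepsilon}(A+\varepsilon K)\subset K\cap\{(1+\varepsilon)\ell+\varepsilon(N+1)\ge s\}.
\]
By (R1) and (R2), it follows that
\[
\Pb(X\ge s)\le e^p\,\E\big[(1+\varepsilon)^N\,1_{\{(1+\varepsilon)Y+\varepsilon(N+1)\ge s\}}\big].
\]
Integrating against $2s\,ds$ over $s>0$ and using $N\ge2$, we get
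\[
\E X_+^2\le e^p\,\E\big[(1+\varepsilon)^N\big((1+\varepsilon)^2+\varepsilon^2(N+1)^2\big)\big]\le e^p\,\E e^{(3N+4)\varepsilon}\le e^{2p}.
\]
The same holds for $-X$. Hence $\E(X-m)^2\le\E X^2\le2e^{2p}$.

Next, let $\gamma=e^{-2p}/8$. We claim that $\Pb(|X-m|\ge\gamma)\ge e^{-4p}/4$. To prove this, we may assume that $\Pb(|X-m|<\gamma)\ge1/2$. The range $[a,b]$ of $\ell$ on $K$ has length at least $2$, since $Y$ has variance $1$. The claim does not depend on the sign of $\ell$, so we may also assume $m-a\ge(b-a)/2$. By (F1), both sets $K\cap\{\ell\le m\pm\gamma\}$ contain a translate of $\frac14K$. Using \eqref{eq:twosided}, then (F3), and then \eqref{eq:twosided} again, we obtain
\[
\Pb(Y\le m+\gamma)\ge\frac{e^{-2p}}2,\qquad \Pb(Y\le m-\gamma)\ge\frac{e^{-2p}}4,\qquad \Pb(X\le m-\gamma)\ge\frac{e^{-4p}}4 .
\]
This proves the claim.

Consequently $\E(X-m)_+=\frac12\E|X-m|\ge e^{-6p}/64$. By the Cauchy--Schwarz inequality,
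\[
\Pb(X\ge m)\ge\frac{(\E(X-m)_+)^2}{\E(X-m)^2}\ge2^{-13}e^{-14p}.\qedhere
\]
\end{proof}

The point $\bary(K)$ need not belong to $\M$. The next two sections deal with this in different ways.

\section{Sets of large lattice width}\label{sec:width}

We work with the lattice width directly, without inscribing a ball or a cube in the projection. There are three steps.
\begin{enumerate}
\item A small homothetic copy of $C$ meets every translate of $\M$. We use it to compare $\nu$ with the volume (Lemma~\ref{lem:cell}).
\item For very wide sets, the same copy moves $\cen(C)$ into $\M$, and Lemma~\ref{lem:cut} applies.
\item For narrower sets, we show that the deep points project onto a set of lattice width at least $2n$ (Lemma~\ref{lem:wide}). By (F5), one of them lies in $\M$.
\end{enumerate}

\subsection{Technical Lemmas for the lattice width}

The first lemma is a mixed-integer version of a known estimate of lattice points through the covering radius (see \cite{FL}). For projections containing a cube, the analogue of its last assertion is in \cite[Section 3]{CB}.

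\begin{lemma}\label{lem:cell}
Let $K$ be a convex body and $\epsilon\ge2n/\omega(K)$. Every compact convex set $A$ satisfies $\nu(A)\le|A+\epsilon K|$ and $|A|\le\nu(A+\epsilon K)$. In particular, if $\epsilon\le1$, then
\[
(1-\epsilon)^N|K|\le\nu(K)\le(1+\epsilon)^N|K|.
\]
\end{lemma}

\begin{proof}
For $s\in[0,1)^n$, let $\nu_s(A)=\sum_{z\in\Z^n}f_A(z+s)$. By (F5), there are $\mathbf v,\mathbf v'\in\epsilon K$ with $\pi\mathbf v\in s+\Z^n$ and $\pi\mathbf v'\in-s+\Z^n$. Then
\[
\nu(A)=\nu_s(A+\mathbf v)\le\nu_s(A+\epsilon K),\qquad \nu_s(A)=\nu(A+\mathbf v')\le\nu(A+\epsilon K).
\]
Integrating over $s$ proves the two inequalities. For the last assertion, take $A=K$ in the first and $A=(1-\epsilon)K$ in the second.
\end{proof}

\begin{lemma}\label{lem:wide}
Suppose that $\omega=\omega(C)\ge120n$. Let $\mathcal D$ be the set of points of depth at least $2^{-26}e^{-930nN/\omega}$ in $C$. Then $\pi\mathcal D$ has lattice width at least $2n$.
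\end{lemma}

\begin{proof}
Put $\epsilon=2n/\omega\le1/60$, $p=15N\epsilon$ and $\delta=2^{-13}e^{-14p}$. The depth in the statement equals $e^{-3p}\delta^2$. By Lemma~\ref{lem:cell}, every convex body $K\succeq\frac13C$ is $p$-regular: (R1) holds because $(1-12\epsilon)^N\ge e^{-p}$, and (R2) holds with the constant $\varepsilon=3\epsilon$. In particular, $\bary(C)$ has depth at least $\delta$ and belongs to $\mathcal D$.

Fix $u\in\Z^n\setminus\{0\}$, let $\ell(z,x)=u^\top z$, and let $s=\ell(\bary(C))$. Let $[a,b]$ be the range of $\ell$ on $C$. Changing the sign of $u$ if necessary, we have $b-s\ge(b-a)/2\ge\omega/2$. Consider
\[
K=C\cap\{\ell\ge s\},\qquad K'=C\cap\{\ell\ge s+2n\}.
\]
By (F1), $K\succeq\frac12C$ and $K'\succeq(1-2\epsilon)K\succeq\frac13C$. So both bodies are $p$-regular, and
\[
\nu(K')\ge e^{-p}(1-2\epsilon)^N|K|\ge e^{-3p}\nu(K)\ge e^{-3p}\delta\,\nu(C).
\]
By Lemma~\ref{lem:bary}, $\bary(K')$ has depth at least $\delta$ in $K'$, and hence at least $e^{-3p}\delta^2$ in $C$. Thus $\bary(C)$ and $\bary(K')$ are two points of $\mathcal D$ on which $\ell$ differs by at least $2n$.
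\end{proof}

\subsection{Main result for the lattice width}

\begin{theorem}\label{thm:width}
Let $C\subset\R^{n+d}$ be a convex body with $\nu(C)>0$, and let $\omega=\omega(C)$.
\begin{enumerate}[(i)]
\item $\F(C)\ge1/e-10\,nN/\omega$.
\item If $\omega\ge120n$, then $\F(C)\ge\min\{1/4,\ \exp(-2800\,nN/\omega)\}$.
\end{enumerate}
In particular, \eqref{eq:oertel} holds whenever $\omega\ge4100\,(n+d)$.
\end{theorem}

\begin{proof}
(i) Let $\epsilon=2n/\omega$ and $t=N\epsilon$. We may assume $5t<1/e$. By (F5), there is $\mathbf v\in C$ with $\mathbf y=(1-\epsilon)\cen(C)+\epsilon\mathbf v\in\M$. If $H=\{\ell\ge s\}$ contains $\mathbf y$, then
\[
C\cap H\supset(1-\epsilon)\big(C\cap\{\ell\ge\ell(\cen(C))\}\big)+\epsilon\mathbf v .
\]
Gr\"unbaum's inequality therefore gives $|C\cap H|\ge(1-t)|C|/e$ (compare \cite[Lemma 2.1]{Na}). By Lemma~\ref{lem:cell}, the hypothesis of Lemma~\ref{lem:cut} holds with $\eta=e^{2t}-1\le2.2t$. So $\mathbf y$ has depth at least $(1-t)/e-4.4t\ge1/e-5t$.

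(ii) Let $T=nN/\omega$. If $T\le1/100$, then (i) gives $\F(C)\ge1/4$. Otherwise, Lemma~\ref{lem:wide} and (F5) give $\F(C)\ge2^{-26}e^{-930T}\ge e^{-2800T}$.

Finally, if $\omega\ge4100N$, then (ii) gives $\F(C)\ge\min\{1/4,2^{-n}\}$. This implies \eqref{eq:oertel}, because $(d/(d+1))^d\le1/2$.
\end{proof}

\begin{remark}
The proofs work with any other strict upper bound on the flatness constant in place of $2n$. For example, the classical bound $O(n^{3/2})$ of \cite{BLPS} already gives \eqref{eq:oertel} for lattice widths of order $\sqrt n\,N$.
\end{remark}

\section{Sets whose projection contains a large ball}\label{sec:ball}

Rounding a point to $\Z^n$ may move it by $\sqrt n/2$, and this is where earlier arguments lose a factor $\sqrt n$. Randomized rounding typically moves it by only $O(1)$ in any fixed direction. To keep a point outside a convex set, it suffices to control one direction. Kannan and Vempala \cite{KV} used randomized rounding in a related way to sample the lattice points of polytopes. Our plan is the following.
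\begin{enumerate}
\item \textbf{Compare the measures.} Passing between $\nu$ and the volume costs an enlargement by a ball whose radius has a Gaussian tail, in every dimension (Lemma~\ref{lem:round}).
\item \textbf{Round the centroid.} For $k\gg N$, some rounding of $\cen(C)$ is almost as good as $\cen(C)$ itself (Lemma~\ref{lem:small}), and Lemma~\ref{lem:cut} applies.
\item \textbf{Choose the integer part.} For smaller $k$, we find $w\in\Z^n$ that is deep, with a margin, against halfspaces involving only the integer variables (Lemma~\ref{lem:margin}).
\item \textbf{Choose the continuous part.} We reweight $\nu$ so that its barycenter lies above $w$. The margin keeps the weight mild enough for Lemma~\ref{lem:bary} to apply.
\end{enumerate}

\subsection{Technical Lemmas for the Euclidean radius}

Given a convex body $K$ with $B(z_0,k)\subset\pi K$, we fix $\mathbf o\in K$ with $\pi\mathbf o=z_0$ and set
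\[
L=\frac Nk,\qquad K_s=\mathbf o+s(K-\mathbf o),\qquad \BB=\frac1k\Big((K-\mathbf o)\cap\pi^{-1}B(0,k)\Big).
\]
The set $\BB$ is compact and convex, contains $0$, and projects onto $B(0,1)$. For $r,s\ge0$,
\begin{equation}\label{eq:dilate}
K_s+r\BB\subset K_{s+r/k},\qquad |K_{1+r/k}|\le e^{Lr}|K| .
\end{equation}
Let $R\ge0$ be a random variable with $\Pb(R\ge r)=e^{-2r^2}$. For $\lambda,\rho\ge0$,
\begin{equation}\label{eq:R}
\E e^{\lambda R}\le2e^{\lambda^2/4},\qquad \E\big[1_{\{R>\rho\}}e^{\lambda R}\big]\le\sqrt2\,e^{\lambda^2/2-\rho^2}.
\end{equation}
The first bound follows from $\lambda R\le\lambda^2/4+R^2$ and $\E e^{R^2}=2$. The second follows from the first by the Cauchy--Schwarz inequality.

Call a random vector $\xi\in\R^n$ \emph{admissible} if its coordinates are independent, have mean zero, and each lie in an interval of length one. One example is the uniform distribution on $[-\frac12,\frac12]^n$. Another is the displacement $\xi_z$ in the randomized rounding of $z\in\R^n$, defined by
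\[
\Pb(z+\xi_z=w)=\prod_{i=1}^n(1-|z_i-w_i|)_+\qquad(w\in\Z^n).
\]

\begin{lemma}\label{lem:round}
Let $A\subset\R^N$ be compact and convex, and let $\xi$ be admissible. For all $z\in\R^n$ and $v>0$,
\begin{equation}\label{eq:dom}
\Pb\big(f_A(z+\xi)\ge v\big)\le\Pb\big(f_{A+R\BB}(z)\ge v\big).
\end{equation}
Consequently, $\nu(A)\le\E|A+R\BB|$ and $|A|\le\E\,\nu(A+R\BB)$.
\end{lemma}

\begin{proof}
We may assume that the compact convex set $P=\{f_A\ge v\}$ is nonempty. Let $z'$ be its nearest point to $z$, and let $r=\|z-z'\|$. Some point of $r\BB$ projects to $z-z'$, so $f_{A+R\BB}(z)\ge v$ whenever $R\ge r$. The right-hand side of \eqref{eq:dom} is thus at least $e^{-2r^2}$, which settles the case $r=0$. If $r>0$, let $u=(z'-z)/r$. Then $z+\xi\in P$ implies $u^\top\xi\ge r$, and by Hoeffding's inequality \cite{Ho} this has probability at most $e^{-2r^2}$.

Integrating over $v$ gives $\E f_A(z+\xi)\le\E f_{A+R\BB}(z)$. For the first consequence, take $\xi=\xi_z$ and integrate over $z$, noting that $\int\Pb(z+\xi_z=w)\,dz=1$ for each $w$. For the second, take $\xi$ uniform on $[-\frac12,\frac12]^n$ and sum over $z\in\Z^n$.
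\end{proof}

Together with \eqref{eq:dilate} and \eqref{eq:R}, the lemma shows that every convex body $K$ with $k(K)\ge k$ satisfies
\begin{equation}\label{eq:upper}
\nu(K)\le\E e^{LR}\,|K|\le2e^{L^2/4}|K| .
\end{equation}

\begin{lemma}\label{lem:small}
Let $K$ be a convex body with $k(K)\ge k$, and suppose that $L=N/k\le1$. Then $(1-L)|K|\le\nu(K)\le(1+L)|K|$. Moreover, there is $\mathbf y\in\M$ such that every halfspace $H\ni\mathbf y$ satisfies
\[
|K\cap H|\ge\Big(\frac1e-\frac{4L}3\Big)|K| .
\]
\end{lemma}

\begin{proof}
We have $\E e^R=1+\int_0^\infty e^{r-2r^2}dr\le1+e^{1/8}\big(\frac14+\sqrt{\pi/8}\big)<2$. By convexity in $L$, it follows that $\E e^{LR}\le1+L$. So \eqref{eq:upper} gives the upper bound on $\nu(K)$.

For $0<v<\max f_K$, the set $P_v=\{f_K\ge v\}$ is a convex body in $\R^n$. Let $\Pi=\int\Hd_{n-1}(\partial P_v)\,dv$. Steiner's formula gives $|P_v+B(0,r)|\ge|P_v|+r\Hd_{n-1}(\partial P_v)$, and we have $P_v+B(0,r)\subset\{f_{K+r\BB}\ge v\}$. Integrating over $v$ yields $|K|+r\Pi\le e^{Lr}|K|$. Letting $r\to0$, we get $\Pi\le L|K|$. By (F4),
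\[
\nu(K)=\int\#(P_v\cap\Z^n)\,dv\ge|K|-\Pi/2\ge(1-L)|K| .
\]

To find $\mathbf y$, let $\bar z=\pi\cen(K)$. Each coordinate of $\xi_{\bar z}$ has variance at most $1/4$, so $\E|u^\top\xi_{\bar z}|\le1/2$ for every unit vector $u$. Writing $\mathsf n$ for the outer unit normal, we deduce that there is a vector $\xi$ with $\bar z+\xi\in\Z^n$ and
\[
\int\!\int_{\partial P_v}|\mathsf n^\top\xi|\,d\Hd_{n-1}\,dv\le\frac\Pi2\le\frac{L|K|}2 .
\]
For $\mathbf a\in\R^N$, let $\sd(\mathbf a)$ be the standard deviation of $\mathbf a^\top\mathbf x$ for $\mathbf x$ uniform in $K$. This is a norm on $\R^N$. Take $u\in\R^n$ with $\sd(u,0)=1$, and let $\psi(z)$ be the function $u^\top(z-\bar z)$ truncated to $[-2,2]$. Apply the divergence theorem to the Lipschitz field $\psi(z)\xi$ on $P_v$ and integrate over $v$. This gives
\[
|u^\top\xi|\cdot\big|K\cap\{|u^\top(z-\bar z)|<2\}\big|\le L|K| .
\]
By Chebyshev's inequality, the volume on the left is at least $\frac34|K|$. Hence $|u^\top\xi|\le4L/3$.

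By the Hahn--Banach theorem, the functional $(u,0)\mapsto u^\top\xi$ extends to $\R^N$ with the same bound. That is, there is $\mathbf v\in\R^N$ with $\pi\mathbf v=\xi$ and $|\mathbf a^\top\mathbf v|\le\frac{4L}3\sd(\mathbf a)$ for all $\mathbf a$. Let $\mathbf y=\cen(K)+\mathbf v\in\M$. By (F3), translating a halfspace by $\mathbf v$ changes its share of $|K|$ by at most $4L/3$. Gr\"unbaum's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:margin}
Let $C$ be a convex body with $B(z_0,2k)\subset\pi C$, where $k\ge12\sqrt N$. Put $L=N/k$, $\rho=4L+2$ and $\theta=\rho/k$. Then $\theta\le1/6$, and there is $w\in\Z^n$ such that for every $\tau\in\R^n$,
\[
\nu\big(C\cap\{\tau^\top(z-w)\ge\theta M(\tau)\}\big)\ge\tfrac14e^{-6L\rho}|C|,
\]
where $M(\tau)=\big(\tau^\top(w-z_0)\big)_++k\|\tau\|$.
\end{lemma}

\begin{proof}
Since $N\ge2$, we have $\theta=4N/k^2+2/k\le1/6$. Let $K$ be the image of $C$ under the contraction of ratio $1/(1+6\theta)$ about a point $\mathbf o\in C$ above $z_0$. Then $B(z_0,k)\subset\pi K$, $C=K_{1+6\theta}$ and $|K|\ge e^{-6L\rho}|C|$. So it suffices to prove the lower bound $|K|/4$.

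We first choose $w$. Let $\bar z=\pi\cen(K)$ and $F=f_{K+\rho\BB}$. Applying \eqref{eq:dom} to the admissible vector $-\xi_{\bar z}$ and integrating over $v>F(z)$, we get
\[
\E\big(f_K(z-\xi_{\bar z})-F(z)\big)_+\le\E\big(f_{K+R\BB}(z)-F(z)\big)_+\le\E\big[1_{\{R>\rho\}}f_{K+R\BB}(z)\big].
\]
By \eqref{eq:dilate} and \eqref{eq:R}, the integral of the right-hand side over $z$ is at most $\sqrt2e^{L^2/2-\rho^2}|K|\le0.03|K|$. Hence there is a vector $\xi$ with $w=\bar z+\xi\in\Z^n$ and
\[
\int\big(f_K(z-\xi)-F(z)\big)_+dz\le0.03|K| .
\]

Now fix $\tau$. By Gr\"unbaum's inequality, the integral of $f_K(z-\xi)$ over $\{\tau^\top(z-w)\ge0\}$ is at least $|K|/e$. Since $F\le f_{K_{1+\theta}}$, the set
\[
A_0=K_{1+\theta}\cap\{\tau^\top(z-w)\ge0\}
\]
has volume at least $|K|/3$.

We move $A_0$ in two steps to create the margin. If $\tau^\top(w-z_0)>0$, let $A_1$ be the dilation of $A_0$ by $1+\theta$ about $\mathbf o$. Otherwise let $A_1=A_0$. In both cases $A_1\subset K_{1+3\theta}$, and $\tau^\top(z-w)\ge\theta(\tau^\top(w-z_0))_+$ on $A_1$. Next, let $A=A_1+\mathbf v$, where $\mathbf v\in2\rho\BB$ satisfies $\tau^\top\pi\mathbf v=2\rho\|\tau\|$. Since $\rho=\theta k$, we have
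\[
A+\rho\BB\subset K_{1+6\theta}\cap\{\tau^\top(z-w)\ge\theta M(\tau)\}.
\]

It remains to bound $\nu(A+\rho\BB)$. For $r\ge0$, the set $A+r\BB$ lies in $K_{1+(3\rho+r)/k}+\mathbf v$. So \eqref{eq:upper} gives $\nu(A+r\BB)\le2e^{L^2/4+L(3\rho+r)}|K|$. By Lemma~\ref{lem:round} and \eqref{eq:R},
\[
\frac{|K|}3\le|A|\le\E\,\nu(A+R\BB)\le\nu(A+\rho\BB)+2\sqrt2\,e^{3L^2/4+3L\rho-\rho^2}|K| .
\]
Since $\rho^2-3L\rho=(4L+2)(L+2)\ge L^2+4$, the last term is at most $2\sqrt2e^{-4}|K|<|K|/12$.
\end{proof}

\begin{lemma}\label{lem:regular}
A convex body $K\subset\R^N$ with $k(K)\ge100\sqrt N$ is $p$-regular for some $p=O(1+N^2/k(K)^2)$, with a universal implied constant.
\end{lemma}

\begin{proof}
For (R1), apply Lemma~\ref{lem:margin} to $K'\succeq\frac14K$, with $k=k(K)/8$ and $\tau=0$. For (R2), take $\varepsilon=R/k(K)$ and use Lemma~\ref{lem:round} and \eqref{eq:R}.
\end{proof}

\subsection{Main result for the Euclidean radius}

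\begin{theorem}\label{thm:ball}
There is a universal constant $\alpha$ such that every convex body $C\subset\R^{n+d}$ with $\nu(C)>0$ has the following properties.
\begin{enumerate}[(i)]
\item $\F(C)\ge1/e-6N/k(C)$.
\item If $k(C)\ge\alpha\sqrt N$, then $\F(C)\ge\min\{1/4,\ \exp(-\alpha N^2/k(C)^2)\}$.
\end{enumerate}
In particular, \eqref{eq:oertel} holds whenever $k(C)\ge\alpha(n+d)/\sqrt n$.
\end{theorem}

\begin{proof}
(i) Let $L=N/k(C)$. We may assume $6L<1/e$. By Lemma~\ref{lem:small}, the hypothesis of Lemma~\ref{lem:cut} holds with $\eta=2L$. So the point $\mathbf y$ that Lemma~\ref{lem:small} provides for $C$ has depth at least $1/e-4L/3-4L\ge1/e-6L$.

(ii) Let $k=k(C)/2$. If $k\ge30N$, then (i) gives $\F(C)\ge1/4$. So assume $k\le30N$, and take $z_0,L,\rho,\theta,w$ and $M$ from Lemma~\ref{lem:margin}. As $L\ge1/30$, it suffices to prove that $\F(C)\ge e^{-O(1+L^2)}$.

Let $Z\in\Z^n$ be distributed proportionally to $f_C$, and put $q=2\rho^2=8L\rho+4\rho$. By Lemma~\ref{lem:margin} and \eqref{eq:upper}, every $\tau$ satisfies
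\begin{equation}\label{eq:margin}
\Pb\big(\tau^\top(Z-w)\ge\theta M(\tau)\big)\ge\tfrac18e^{-6L\rho-L^2/4}>e^{-q}.
\end{equation}

We move the mean of $Z$ to $w$ by a truncated form of Cram\'er's exponential tilting. Let $D=256N$. Then $4\rho k=16N+8k\le D$, and so $2q\le\theta D\le D$. Define
\[
h(t)=\Big(1+\frac{\min\{t,2q\}}D\Big)_+^D,\qquad\Psi(t)=\int_{-\infty}^th(s)\,ds,\qquad J(\tau)=\E\,\Psi\big(\tau^\top(Z-w)\big).
\]
The function $\Psi$ is nonnegative, nondecreasing and continuously differentiable, and $\Psi(2q)/\Psi(0)=(1+2q/D)^{D+1}\ge e^q$. If $M(\tau)\ge D$, then \eqref{eq:margin} gives $J(\tau)>e^{-q}\Psi(2q)\ge J(0)$. Since $\{M\le D\}$ is compact, $J$ has a global minimizer $\tau$, and $M(\tau)<D$. The gradient vanishes there, which means that
\begin{equation}\label{eq:stationary}
\E\big[h(\tau^\top(Z-w))\,(Z-w)\big]=0 .
\end{equation}

We now realize the weight $h$ with $D$ additional continuous variables. Let
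\[
\widetilde C=\Big\{(z,x,y)\in C\times\R^D\ :\ 0\le y_i\le1+\frac{\min\{\tau^\top(z-w),2q\}}D\ \text{ for all }i\Big\}.
\]
On $B(z_0,k)$ we have $\tau^\top(z-w)\ge-M(\tau)>-D$. So $\widetilde C$ is a convex body of dimension $257N$ with $k(\widetilde C)\ge k$. For $\alpha\ge3300$, Lemma~\ref{lem:regular} shows that it is $p$-regular with $p=O(1+L^2)$. Its section above $(z,x)\in C$ has volume $h(\tau^\top(z-w))$. By \eqref{eq:stationary}, its barycenter therefore has the form $\bary(\widetilde C)=(w,\bar x,\bar y)$.

Let $H\subset\R^N$ be a halfspace containing $(w,\bar x)\in\M$. Since $h\ge1$ on $[0,\infty)$, inequality \eqref{eq:margin} gives $\nu(\widetilde C)\ge e^{-q}\nu(C)$. Since $h\le e^{2q}$, Lemma~\ref{lem:bary} gives
\[
\nu(C\cap H)\ge e^{-2q}\,\nu\big(\widetilde C\cap(H\times\R^D)\big)\ge2^{-13}e^{-14p-3q}\,\nu(C).
\]
As $p,q=O(1+L^2)$, this proves (ii) for a large enough $\alpha$.

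Finally, if $k(C)\ge\alpha N/\sqrt n$, then (ii) applies and gives $\F(C)\ge\min\{1/4,e^{-n/\alpha}\}\ge\min\{1/4,2^{-n}\}$. This implies \eqref{eq:oertel}.
\end{proof}

\section{Matching examples}\label{sec:examples}

Our examples rest on two observations.
\begin{enumerate}
\item Additional variables can make the projection of a set much larger while adding little mass to the relevant halfspaces. We apply this to the cube (Lemma~\ref{lem:cube}) and to the polytope of Theorem~\ref{thm:CK}.
\item For an integer variable, the constraint $z_i\ge\epsilon$ with $0<\epsilon\le1$ is as strong as $z_i\ge1$. So a slight tilt of many facets hardly changes the lattice width, but can remove most of the mass from a chosen region. Lemma~\ref{lem:count} measures this effect.
\end{enumerate}
The number of variables of each kind varies in this section. The symbols $f$, $\nu$, $k$, $\omega$ and $\F$ always refer to the integer variables of the body at hand.

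\subsection{Technical Lemmas for the examples}

Let $V$ be a convex function with values in $[0,\infty]$ and compact sublevel sets, and let $D\ge1$ be an integer. Adding $D$ continuous variables, define the convex set
\[
[V]_D=\{(\mathbf u,y)\ :\ y\in\R^D,\ 0\le y_i\le1-V(\mathbf u)/D\text{ for all }i\}.
\]
It projects onto $\{V\le D\}$. Its section above $\mathbf u$ has volume $(1-V(\mathbf u)/D)_+^D$, which is at most $e^{-V(\mathbf u)}$ and equals $1$ where $V$ vanishes.

Call a convex body $Q$ with $m$ integer variables an \emph{$\eta$-cube} if $f_Q\le1$, $\nu(Q)\ge2^m/(1+\eta)$, and for every $w\in\Z^m$ there is $u\ne0$ with
\[
\sum_{z\in\Z^m\setminus\{w\},\ u^\top(z-w)\ge0}f_Q(z)\le\eta .
\]

\begin{lemma}\label{lem:cube}
For every $\eta>0$ there is $c_\eta>0$ with the following property. For all $m,D\ge1$, there are $\eta$-cubes $Q,Q'\subset\R^{m+D}$ with $k(Q)\ge c_\eta D/\sqrt m$ and $\omega(Q')\ge c_\eta D$.
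\end{lemma}

\begin{proof}
In both constructions we take $u_i=1$ if $w_i\ge1$, and $u_i=-1$ otherwise. The halfspace $\{u^\top(z-w)\ge0\}$ then contains no point of $\{0,1\}^m\setminus\{w\}$.

Let $Q=[V]_D$ with $V(z)=\lambda\sqrt m\,\dist(z,[0,1]^m)$ and $\lambda>4$. Then $\nu(Q)\ge2^m$ and $k(Q)\ge D/(\lambda\sqrt m)$. By symmetry we may assume $w\ge\one$. For each $z$ in the sum, $t=z-\one$ is a nonzero integer vector with $\sum_it_i\ge0$. Let $j=\sum_i(t_i)_+\ge1$. Then $\|t\|_1\le2j$ and $V(z)\ge\lambda\sqrt{mj}$. With $s=\sqrt{m/j}$, the number of integer vectors with $\|t\|_1\le2j$ is at most
\[
\sum_{t\in\Z^m}e^{s(2j-\|t\|_1)}=e^{2js}\Big(1+\frac2{e^s-1}\Big)^m\le e^{2js+2m/s}=e^{4\sqrt{mj}} .
\]
So the sum in the definition is at most $\sum_{j\ge1}e^{-(\lambda-4)\sqrt j}$. This is at most $\eta$ when $\lambda$ is large in terms of $\eta$.

If $m$ is bounded in terms of $\eta$, we can take $Q'=Q$, because $\omega(Q)\ge2k(Q)$. Otherwise, let $b_i=e_i+\frac1{2m}\one$ and
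\[
P=\Big\{z\in[0,1]^m:\sum_iz_i\le\frac{3m}4\Big\},\qquad\Delta=\conv\{0,b_1,\dots,b_m\}.
\]
Let $Q'=[V']_D$, where $V'(z)=\inf\{6s:s\ge0,\ z\in P+s\Delta\}$. If $a\in\Z^m\setminus\{0\}$ and $|a_i|$ is maximal, then $|a^\top b_i|\ge|a_i|/2\ge1/2$. Hence $\omega(Q')\ge D/12$. By Hoeffding's inequality, $P$ contains at least $(1-e^{-m/8})2^m$ integer points.

Let $z\notin P$ be an integer point with $V'(z)<\infty$. The nonzero points of $\Delta$ have positive coordinates, so $z\ge\one$. Since $\sum_iz_i\le\frac{3m}4+\frac14V'(z)$ and $m\le\sum_iz_i$, we get $V'(z)\ge\sum_iz_i$. The total mass of all such points is thus at most $\big(\sum_{a\ge1}e^{-a}\big)^m=(e-1)^{-m}$. So $Q'$ is an $\eta$-cube for large $m$.
\end{proof}

The next lemma extends the usual argument for products with $[0,1]^m$ (see \cite{CS,CK}).

\begin{lemma}\label{lem:product}
Let $Q$ be an $\eta$-cube with $m$ integer variables, and let $K$ be a convex body with $\nu(K)>0$. Then $\F(Q\times K)\le(1+\eta)2^{-m}(\F(K)+\eta)$. This includes the case $Q=[0,1]^m$ with $\eta=0$.
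\end{lemma}

\begin{proof}
Take a mixed-integer point of $Q\times K$. Let $w$ be the integer part of its first component, with associated vector $u$, and let $\{\ell\ge0\}$ be any halfspace containing its second component. For large $\Lambda$, the halfspace $\{\Lambda u^\top(z-w)+\ell\ge0\}$ contains the point and misses all slices with $u^\top(z-w)<0$. Its mass is at most $\nu(K\cap\{\ell\ge0\})+\eta\nu(K)$. Divide by $\nu(Q)\nu(K)$ and take the infimum over $\ell$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $n/2\le n'\le n$ and $r\ge N$. Let $G(s)$ be the mass of $\{(z,x)\in\R_+^{n'+d}:\sum z_i+\sum x_i\le s\}$, where $z$ is integer, and let $\gamma=r/(r+n'+d)$. Then $G(s-1)\le\gamma G(s)$ for all $s\le r$, and $\gamma\le e^{-N/(4r)}$.
\end{lemma}

\begin{proof}
Put $N'=n'+d$. Splitting $x$ into its integer and fractional parts gives
\[
G(s)=\int_{[0,1)^d}\#\Big\{v\in\Z_+^{N'}:\sum v_i\le s-\sum y_i\Big\}\,dy .
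\]
With $b=\lfloor s-\sum y_i\rfloor$, the integrand is $\binom{b+N'}{N'}$ if $b\ge0$, and zero otherwise. In the first case, replacing $s$ by $s-1$ multiplies it by $b/(b+N')\le\gamma$. Finally, $\log(1+N'/r)\ge N'/(2r)\ge N/(4r)$.
\end{proof}

\subsection{Main result on optimality}

\begin{theorem}\label{thm:examples}
There is a universal constant $c>0$ such that, in each of the following cases, there is a convex body $C\subset\R^{n+d}$ with $\nu(C)>0$ and the stated properties.
\begin{enumerate}[(a)]
\item For each integer $1\le m\le n/2$: $\ k(C)\ge cN/\sqrt m$ and $\F(C)\le2^{1-m}$.
\item For each integer $j\ge1$ with $64j^3\le n$: $\ \omega(C)\ge nN/(128j^3)$ and $\F(C)\le2/j$.
\item For each $\sigma\ge1$: $\ \omega(C)\ge\sigma N/2$ and $\F(C)\le2^{1-m}$, where $m=\lfloor n/(8\sigma\log(6\sigma))\rfloor$.
\item For $n\ge13$ and $d\ge10^6$: $\ \omega(C)\ge cN$ and $\F(C)<2^{-n}/e$.
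\item For $n\ge13$ and $d\ge10^6$: $\ k(C)\ge cN/\sqrt n$ and $\F(C)<2^{-n}/e$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take $Q=[V]_D$ from the proof of Lemma~\ref{lem:cube}, with $\eta=0.4$ and $D=N-m\ge N/2$. Every $w\in\Z^m$ lies in a halfspace of $\R^m$ that carries a fraction at most $1.96\cdot2^{-m}$ of $\nu(Q)$. Stretch $n-m$ of the coordinates $y_i$ by a factor $\Lambda$, and declare them integer. As $\Lambda\to\infty$, the mass above each $z\in\Z^m$, divided by $\Lambda^{n-m}$, tends to $f_Q(z)$. Only finitely many $z$ occur, so the resulting body has $\F(C)\le2^{1-m}$ for large $\Lambda$. Its projection contains $\{V\le D/2\}\times[0,\Lambda/2]^{n-m}$, and hence a ball of radius $D/(2\lambda\sqrt m)$.

\smallskip
(b) Put $n'=n-j$, $r=nN/(64j^3)\ge N$ and $\theta=1/(j+2)$. Choose disjoint sets $I_0,\dots,I_j\subset\{1,\dots,n'\}$ of size $g=\lfloor n'/(j+1)\rfloor\ge n/(8j)$. In the notation of Lemma~\ref{lem:count}, we have $\gamma^g\le e^{-2j^2}\le\theta^j$.

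Let $\Delta\subset\R^j$ be the standard simplex dilated by a large factor $\Lambda$, with barycentric coordinates $\beta_0,\dots,\beta_j$. Call the disjoint sets $\Delta\cap\{\beta_a\ge1-\theta\}$ its corners. Let $C$ be the set of $(u,z,x)\in\Delta\times\R_+^{n'}\times\R_+^d$ such that
\[
\sum z_i+\sum x_i\le r,\qquad 2z_i\ge1-\theta-\beta_a(u)\quad(0\le a\le j,\ i\in I_a).
\]
The integer variables are $u$ and $z$. The projection of $C$ contains $\Delta\times\{z\ge\frac12\one:\sum z_i\le r\}$, so $\omega(C)\ge r/2$ for $\Lambda\ge r$.

For integer $z$, the constraints indexed by $I_a$ are void if $u$ lies in corner $a$, and they say $z_i\ge1$ otherwise. So the mass above an integer point $u\in\Delta$ is $G(r-jg)>0$ if $u$ lies in a corner. Otherwise it is $G(r-jg-g)\le\theta^jG(r-jg)$. As $\Lambda\to\infty$, each corner contains a fraction $\theta^j+o(1)$ of the integer points of $\Delta$. The halfspaces $\{\beta_a\ge1/(j+1)\}$ cover the space, and each meets only one corner. Therefore
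\[
\F(C)\le\frac{2\theta^j}{(j+1)\theta^j}+o(1),
\]
which is at most $2/j$ for large $\Lambda$.

\smallskip
(c) If $m=0$, any large cube works. Otherwise, put $n'=n-m\ge n/2$, $r=\sigma N$ and $v(u)=\sum_i(u_i-1)_+$ for $u\in\R^m$. Let $C$ be the set of $(u,z,x)\in\R_+^m\times\R_+^{n'}\times\R_+^d$ such that
\[
v(u)+\sum z_i+\sum x_i\le r,\qquad z_i\ge\frac{v(u)}{2r}\quad(1\le i\le n'),
\]
again with $u$ and $z$ integer. The projection of $C$ contains the simplex $\{u\ge0,\ z\ge\frac12\one,\ \sum u_i+\sum z_i\le r\}$, so $\omega(C)\ge r/2$.

The mass above each $u\in\{0,1\}^m$ is $G(r)$. Above any other $u\in\Z_+^m$ we have $z\ge\one$, so the mass is at most $\gamma^{n'+v(u)}G(r)$. Since $1/(1-\gamma)\le3\sigma$, these other points have total mass at most
\[
\gamma^{n'}\Big(\frac2{1-\gamma}\Big)^mG(r)\le e^{-n/(8\sigma)}(6\sigma)^mG(r)\le G(r).
\]
Every point of $\Z^m$ lies in a halfspace containing at most one point of $\{0,1\}^m$. Hence $\F(C)\le2^{1-m}$.

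\smallskip
(d) and (e). Let $C_0$ be the polytope of Theorem~\ref{thm:CK} with $13$ integer variables and $d_0=10^6$ continuous ones. Put $m=n-13$.

Suppose first that $d\le\max\{n,2d_0\}$, so that $N=O(n)$. Let $C_1=C_0\times[0,1]^{d-d_0}$, which has $\F(C_1)\le\F(C_0)$. If $m=0$, then $N$ is bounded and $C_1$ works. Otherwise $m\ge n/14$. Let $X=\{z\in\R^m:\|z-\frac12\one\|_1\le m/2\}$, let $B\supset C_1$ be a very large ball, and let
\[
C=\conv\big((X\times C_1)\cup(\{\tfrac12\one\}\times B)\big).
\]
The integer points of $X$ are those of $\{0,1\}^m$, and they all lie on its boundary. So $C$ has the same mixed-integer points as $[0,1]^m\times C_1$, and Lemma~\ref{lem:product} gives $\F(C)<2^{-n}/e$. Moreover $C\succeq\frac12(X\times B)$, so $\omega(C)\ge m/2$ and $k(C)\ge\sqrt m/4$.

Now suppose that $d>\max\{n,2d_0\}$. Fix $\eta>0$ with $(1+\eta)(\F(C_0)+2\eta)<2^{-13}/e$, and let $V=\lambda\dist(\cdot,C_0)$. By dominated convergence, we can fix $\lambda$ so large that the $\nu$-integral of $e^{-V}$ outside $C_0$ is at most $\eta\nu(C_0)$. Both $\eta$ and $\lambda$ are universal constants. For every $D_1\ge1$, the body $C_1=[V]_{D_1}$ then satisfies
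\[
\F(C_1)\le\F(C_0)+\eta,\qquad\omega(C_1)\ge k(C_1)\ge D_1/\lambda .
\]
If $m=0$, take $C=C_1$ with $D_1=d-d_0\ge N/4$. Otherwise, write $d-d_0=D_1+D_2$ with $D_1,D_2\ge N/10$, and take $Q,Q'\subset\R^{m+D_2}$ from Lemma~\ref{lem:cube}. By Lemma~\ref{lem:product}, both $Q'\times C_1$ and $Q\times C_1$ have Oertel radius less than $2^{-n}/e$. For a product, each of $\omega$ and $k$ is the minimum of its values on the factors. So the first body proves (d) and the second proves (e).
\end{proof}

\begin{corollary}
With universal implied constants, the following hold.
\begin{enumerate}[(i)]
\item For every $k\ge\alpha N/\sqrt n$, the infimum of $\F(C)$ over the convex bodies with $k(C)\ge k$ is $\exp(-\Theta(1+N^2/k^2))$.
\item Let $n\ge13$ and $d\ge10^6$. The threshold that guarantees \eqref{eq:oertel} is $\Theta(N/\sqrt n)$ for $k(C)$ and $\Theta(N)$ for $\omega(C)$. The threshold that guarantees $\F(C)\ge1/4$ is $\Theta(N)$ for $k(C)$ and $\Theta(nN)$ for $\omega(C)$.
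\end{enumerate}
\end{corollary}

\begin{proof}
All the lower bounds on $\F$ are in Theorems~\ref{thm:width} and~\ref{thm:ball}. For the converses we use Theorem~\ref{thm:examples}, where we may assume $c\le1$.

For (i), let $m=\lfloor c^2N^2/k^2\rfloor\le n/2$. If $m\ge2$, use (a). If $m\le1$, use a large cube, which has $\F\le1/2$.

For (ii), the statements about \eqref{eq:oertel} follow from (d) and (e). Part (a) with $m=4$ gives a body with $\F<1/4$ and $\omega\ge k=\Omega(N)$. This settles the radius, and also the lattice width when $n<64\cdot9^3$. For larger $n$, use (b) with $j=9$.
\end{proof}

\begin{remark}
The value $1/4$ plays no special role. By (b), if $n\to\infty$ and the guaranteed lattice width is $o(nN)$, then the Oertel radius can tend to zero. For widths $\sigma N$ between the two thresholds, Theorem~\ref{thm:width} gives the exponent $O(n/\sigma)$, while (c) gives $\Omega(n/(\sigma\log2\sigma))$. We have not determined the exact order in this range.
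\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{BLPS} W. Banaszczyk, A. E. Litvak, A. Pajor and S. J. Szarek. The flatness theorem for nonsymmetric convex bodies via the local theory of Banach spaces. \emph{Math. Oper. Res.} 24 (1999), 728--750.
\bibitem{BJKM} A. Basu, H. Jiang, P. Kerger and M. Molinaro. Information complexity of mixed-integer convex optimization. \emph{Math. Program.} 210 (2025), 3--45.
\bibitem{BO} A. Basu and T. Oertel. Centerpoints: a link between optimization and convex geometry. \emph{SIAM J. Optim.} 27 (2017), 866--889.
\bibitem{BHW} J. Bokowski, H. Hadwiger and J. M. Wills. Eine Ungleichung zwischen Volumen, Oberfl\"ache und Gitterpunktanzahl konvexer K\"orper im $n$-dimensionalen euklidischen Raum. \emph{Math. Z.} 127 (1972), 363--364.
\bibitem{CB} H. Cheng and A. Basu. Linear threshold for Oertel's conjecture on the mixed-integer volume. arXiv:2603.00286, 2026.
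\bibitem{CK} H. Cheng and P. Kerger. A counterexample to Oertel's conjecture on mixed-integer centerpoints. arXiv:2612.36253, 2026.
\bibitem{CS} A. Cristi and D. Salas. Reducing the large set threshold for Oertel's conjecture on the mixed-integer volume. \emph{Math. Program.}, 2026. arXiv:2411.11864.
\bibitem{FL} A. Freyer and E. Lucas. Interpolating between volume and lattice point enumerator with successive minima. arXiv:2105.13090, 2021.
\bibitem{Gr} B. Gr\"unbaum. Partitions of mass-distributions and of convex bodies by hyperplanes. \emph{Pacific J. Math.} 10 (1960), 1257--1261.
\bibitem{Ho} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.
\bibitem{KLS} R. Kannan, L. Lov\'asz and M. Simonovits. Isoperimetric problems for convex bodies and a localization lemma. \emph{Discrete Comput. Geom.} 13 (1995), 541--559.
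\bibitem{KV} R. Kannan and S. Vempala. Sampling lattice points. In \emph{Proc. 29th ACM Symposium on Theory of Computing} (1997), 696--700.
\bibitem{LV} L. Lov\'asz and S. Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30 (2007), 307--358.
\bibitem{Na} M. Nasz\'odi. Approximating a convex body by a polytope using the epsilon-net theorem. arXiv:1705.07754, 2017.
\bibitem{Oe} T. Oertel. \emph{Integer convex minimization in low dimensions}. PhD thesis, ETH Z\"urich, 2014.
\bibitem{WX} J. Wang and F. Xue. The flatness and subspace flatness conjectures. arXiv:2612.28987, 2026.
\end{thebibliography}

\end{document}
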